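\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_{\OO}}
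\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Reflection in the Cahn--Hilliard--Cook equation]{The Cahn--Hilliard--Cook equation with logarithmic potential and additive noise: reflection is unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cahn--Hilliard--Cook equation; Flory--Huggins potential; additive noise; reflection measures; non-existence.}

\begin{abstract}
We study the Cahn--Hilliard equation with Flory--Huggins potential, driven by a mass-preserving additive noise with continuous modes and bounded local variance, on a torus or a smooth bounded domain of any dimension. Unless the noise is zero, the equation has no global solution, whatever the initial state: the lifespan is almost surely finite, has an exponential tail, and is arbitrarily short with positive probability. One Brownian motion with a smooth, small coefficient is enough. Existence and uniqueness are restored by adding a reflection measure to the chemical potential. This measure is singular, and its mass grows at least linearly in time wherever the noise acts. The main step is a bound on a negative moment of the distance to the pure phases.
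\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A binary mixture cooled below its critical temperature separates into regions that are rich in one of its two components. If $\varphi\in[-1,1]$ denotes the difference of the two concentrations in a region $\OO$, the model of Cahn and Hilliard \cite{CH} describes this process as the mass-preserving gradient flow of the free energy
\[
\io\Big(\frac12|\nabla\varphi|^2+F(\varphi)\Big).
\]
The potential supplied by thermodynamics is that of Flory and Huggins,
\begin{equation}\label{eq:log}
F(r)=\theta\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\theta_0r^2,\qquad 0<\theta<\theta_0 .
\end{equation}
In the deterministic theory the blow-up of $F'$ at $\pm1$ keeps $\varphi$ in the physical range, and the problem is globally well posed (see \cite{Mir} and its references). To account for thermal fluctuations, Cook \cite{Cook} added a Gaussian noise to the mass flux. This gives the Cahn--Hilliard--Cook equation
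\begin{equation}\label{eq:chc}
\begin{cases}
\dd\varphi-\Delta\mu\,\dd t=\dd W&\text{in }\OO\times(0,T),\\
\mu=-\Delta\varphi+F'(\varphi)&\text{in }\OO\times(0,T),\\
\varphi(\cdot,0)=\varphi_0&\text{in }\OO,
\end{cases}
\end{equation}
with periodic or no-flux boundary conditions. Here $W$ is a Wiener process with zero spatial mean, which does not depend on $\varphi$.

Problem \eqref{eq:chc} is well understood when $F$ is a polynomial \cite{DD} or, more generally, is finite on the whole line \cite{Sca18}. For the potential \eqref{eq:log} the literature follows two routes. The first keeps the additive noise and adds to $\mu$ a measure that acts on the set $\{|\varphi|=1\}$. It was developed in one space dimension, for the derivative of space-time white noise, by Debussche and Zambotti \cite{DZ}, Gouden\`ege \cite{Gou}, and Debussche and Gouden\`ege \cite{DG}. These papers rely on the explicit Gibbs measure. With one barrier, an integration by parts formula for that measure shows that a logarithmic drift needs a nonzero reflection \cite{Gou}. For trace-class noise, still in one dimension, the transition semigroup is obtained from polynomial approximations in \cite{GM}; see also \cite{GX}. The second route reaches higher dimensions by changing the noise. It is switched off at the pure phases in \cite{Sca21,BM}, and it has the form $\dv(\boldsymbol G(\varphi))\,\dd W$ in the work of Di Primio, Grasselli and Scarpa \cite{DGS}.

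This leaves a basic question: does \eqref{eq:chc} itself have solutions when the noise is coloured in space? The expectation that additive noise forces a reflection is stated in the introductions of \cite{Gou,DG}. To our knowledge it has not been proved for any coloured noise, nor in any dimension $d\geq2$. The analogy with a scalar diffusion is not a proof. There is no comparison principle, the process $\varphi(x,\cdot)$ is not known to be a semimartingale, and a stronger singularity of $F'$ does prevent reflection (Proposition~\ref{prop:approx} below). Moreover, the logarithm is critical. Near a pure phase, the distance $v$ to that phase formally solves $\dd v=(-\Delta^2v+\theta\Delta\ln v)\,\dd t+\dd B$, with $B$ a real Brownian motion, and this equation is invariant under $v\mapsto\ell^{-2}v(\ell x,\ell^4t)$.

In this paper we answer the question in the negative. The answer holds in every dimension, for every initial state, and for every nonzero noise $W=\sum_kg_k\beta_k$ with continuous modes $g_k$ and bounded variance $Q=\sum_kg_k^2$. We prove that the reflected equation
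\begin{equation}\label{eq:refl}
\dd\varphi=\Delta\big[(-\Delta\varphi+F'(\varphi))\,\dd t+\dd\eta\big]+\dd W
\end{equation}
has a unique solution $(\varphi,\eta)$, and that $\eta$ is almost surely nonzero. Since a solution of \eqref{eq:chc} is a solution of \eqref{eq:refl} with $\eta=0$, problem \eqref{eq:chc} has no global solution.

Our starting point is the key idea of \cite{DGS}. Let $\Psi$ be the convex part of $F$. The It\^o formula for $\|\varphi\|_{L^2}^2$ dissipates $|\Delta\varphi|^2+\Psi''(\varphi)|\nabla\varphi|^2$, and the bound $|\varphi|\leq1$ then controls $|\nabla\varphi|^4$ as well. In \cite{DGS} these three terms absorb the It\^o correction of the free energy, so that the noise coefficient need not vanish at $\pm1$. For additive noise the correction is $\frac12\int\Psi''(\varphi)Q$, which they cannot absorb. We use the same three terms to control the time spent near a pure phase instead. Set $v=1+\varphi$ and
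\[
\cD=|D^2v|^2+v^{-2}|\nabla v|^4+\Psi''(\varphi)|\nabla v|^2 .
\]
In a region where the noise is active, and for small $\gamma>0$, we show that
\[
\E\iint v^{-\gamma}\cD\lesssim1+\E\iint v^{-\gamma},\qquad
\E\iint\one_{\{v<\eps\}}\lesssim\eps^{1/2}+\E\iint\one_{\{\eps\leq v\leq2\eps\}}(1+\cD).
\]
The first bound is a weighted form of the estimate of \cite{DGS}. Its fourth-order part is an $\alpha$-entropy inequality of the kind used for thin films \cite{BBD,DGG}. The second bound is the new ingredient. It comes from the covariation of $v$ with an auxiliary reflected Brownian motion, driven by one mode of the noise. Its right-hand side involves only the layer $\{\eps\leq v\leq2\eps\}$. Integration against $\gamma\eps^{-1-\gamma}\dd\eps$ therefore produces a small factor $\gamma$, much as in the hole-filling method \cite{Wid}, and the two bounds close. Hence $\E\iint v^{-\gamma}$ is finite.

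We then use the Girsanov theorem to push the system along one mode, by a total amount $A$. The negative moment grows at most linearly in $A$, so the logarithmic part of $\mu$ has size at most $\sqrt A$. Keeping $\varphi$ in $[-1,1]$ requires a chemical potential of size $A$. The reflection must supply the difference.

Two questions remain open. Our noise is function-valued, so the white-noise problem with two barriers, for which the non-vanishing of $\eta$ is left to future work in \cite{DG}, is not covered. Also, we do not determine the exact power singularity of $F'$ at which the reflection disappears.

Section~\ref{sec:main} contains the setting and the statements. Uniqueness is proved in Section~\ref{sec:unique}, existence and the negative moment bound in Section~\ref{sec:exist}, and the occurrence of reflection in Section~\ref{sec:refl}.

\section{Preliminaries and main results}\label{sec:main}

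\subsection{Functional setting and notation}

\paragraph{\textit{Probabilistic framework.}}
We fix a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\P)$ with the usual conditions, and independent $(\cF_t)$-Brownian motions $(\beta_k)_{k\geq1}$.

\paragraph{\textit{Functional spaces.}}
Let $d\geq1$. The set $\OO$ is either the flat torus $\mathbb T^d$ or a bounded connected open subset of $\R^d$ with $C^\infty$ boundary. We write $\OO_T=\OO\times(0,T)$ and $\Sigma_t=\overline\OO\times[0,t]$. We set $H=L^2(\OO)$, with norm $\|\cdot\|$, and $V=H^1(\OO)$. The symbol $(u,w)$ stands for $\io uw$ whenever $uw$ is integrable, and $\overline u$ is the mean of $u$.

Let $V_2\subset H^2(\OO)$ be the domain of the periodic, respectively Neumann, Laplacian, and let $V_\infty$ be the intersection of the domains of its powers. Thus $C_c^\infty(\OO)\subset V_\infty\subset C^\infty(\overline\OO)$, and $\|D^2u\|\leq C\|\Delta u\|$ on $V_2$. We denote by $(e_i)_{i\geq0}$ an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $0=\kappa_0<\kappa_1\leq\dots$. On functions of zero mean we set $\cN=(-\Delta)^{-1}$ and $\|u\|_*^2=(u,\cN u)$. This norm is equivalent to that of $V^*$, and $\|u\|^2\leq\|u\|_*\|\nabla u\|$.

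\paragraph{\textit{The heat semigroup.}}
The operators $S_s=e^{s\Delta}$, $s>0$, have symmetric non-negative kernels and preserve constants. They map $V^*$ continuously into $V_\infty$, and they are strongly continuous on $H$, $V_2$ and $C^0(\overline\OO)$. If $b$ is non-decreasing, $u$ is bounded and $b(u)\in L^1(\OO)$, symmetrizing the double integral gives
\begin{equation}\label{eq:mono}
(b(u),u-S_su)\geq0.
\end{equation}
We shall need the following classical inequality (cf.\ \cite{LV}). Set $k_d=2+\sqrt d$.

\begin{lem}\label{lem:hardy}
If $v\in V_2\cap L^\infty(\OO)$ has a positive lower bound, then $\io v^{-2}|\nabla v|^4\leq k_d^2\|D^2v\|^2$. Consequently, every $u\in V_2\cap L^\infty(\OO)$ satisfies $\|\nabla u\|_{L^4}^2\leq C\|u\|_{L^\infty}\|\Delta u\|$, and $S_su\to u$ in $W^{1,4}(\OO)$ as $s\to0$.
\end{lem}

\begin{proof}
For $v\in V_\infty$, integration by parts gives
\[
\io v^{-2}|\nabla v|^4=\io v^{-1}\dv(|\nabla v|^2\nabla v)\leq k_d\io v^{-1}|\nabla v|^2|D^2v|,
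\]
and the Cauchy--Schwarz inequality concludes. For general $v$, apply this to $S_sv$ and use Fatou's lemma. The second claim follows with $v=u+2\|u\|_{L^\infty}$. The third follows from the second, applied to $S_su-u$.
\end{proof}

\subsection{Basic assumptions}
We work under three hypotheses.
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=\textbf{(A\arabic*)}]
\item\label{A1} $F=\Psi+R$, where $R\in C^2(\R)$ with $|R''|\leq C_R$, and $\Psi\in C^0([-1,1])\cap C^2((-1,1))$ satisfies
\[
\Psi'(0)=0,\qquad\lim_{r\to\pm1}\Psi'(r)=\pm\infty,\qquad0\leq\Psi''(r)\leq\frac{C_\Psi}{1-r^2}.
\]
\item\label{A2} $W=\sum_{k\geq1}g_k\beta_k$, where $g_k\in C^0(\overline\OO)$, $\overline{g_k}=0$, and $Q=\sum_kg_k^2$ is bounded.
\item\label{A3} $\varphi_0$ is an $\cF_0$-measurable $H$-valued random variable with $|\varphi_0|\leq1$ and $\overline{\varphi_0}=m$, for a constant $m\in(-1,1)$.
\end{enumerate}
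The potential \eqref{eq:log} satisfies \ref{A1}. Integrating the bound on $\Psi''$ shows that $\Psi'$ grows at most logarithmically. Hence, for every $\gamma>0$,
\begin{equation}\label{eq:growth}
|\Psi'(r)|^2\leq C_\gamma(1-r^2)^{-\gamma},\qquad r\in(-1,1).
\end{equation}
By \ref{A2}, $W$ is an $H$-valued Wiener process. Noise in divergence form, $g_k=\dv\boldsymbol g_k$ with no flux through the boundary, is included, and all but one of the $g_k$ may vanish. The open set where the noise acts is
\[
\OO_W=\{x\in\OO:Q(x)>0\}.
\]

\subsection{Main results}
Since the noise is additive, solutions can be defined path by path. The following notion adapts that of \cite{DZ,DG} to functions that need not be continuous.

\begin{defin}[reflected and weak solutions]\label{def:sol}
Fix $T>0$ and a realization of $(\varphi_0,W)$. A \emph{reflected solution} on $[0,T]$ is a pair $(\varphi,\eta)$ with the following properties.
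\begin{enumerate}[(i)]
\item $\varphi\in C^0([0,T];V^*)$, $\varphi(0)=\varphi_0$, and $\|\varphi(t)\|_{L^\infty}\leq1$ for every $t$. Moreover, $|\varphi|<1$ almost everywhere in $\OO_T$ and $\Psi'(\varphi)\in L^1(\OO_T)$.
\item $\eta=\eta^+-\eta^-$ is a finite signed measure on $\Sigma_T$, and for all $\psi\in V_\infty$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
(\varphi(t)-\varphi_0-W(t),\psi)=\int_0^t\big[(F'(\varphi),\Delta\psi)-(\varphi,\Delta^2\psi)\big]\dd s+\int_{\Sigma_t}\Delta\psi\,\dd\eta.
\end{equation}
\item The contact condition $\sum_{j\geq0}2^{j/2}\cC_j(\varphi,\eta)<\infty$ holds, where
\[
\cC_j(\varphi,\eta)=\int_{\Sigma_T}(1-S_{2^{-j}}\varphi)\,\dd\eta^++\int_{\Sigma_T}(1+S_{2^{-j}}\varphi)\,\dd\eta^-.
\]
\end{enumerate}
We call $\varphi$ a \emph{weak solution} of \eqref{eq:chc} on $[0,T]$ if $(\varphi,0)$ is a reflected solution.
\end{defin}

\begin{remark}
The integrands in $\cC_j$ are continuous and non-negative. If $\varphi$ is continuous, (iii) implies that $\eta^\pm$ is supported in $\{\varphi=\pm1\}$. In general, (iii) and Fatou's lemma show that the absolutely continuous part of $\eta^\pm$ vanishes where $\varphi\neq\pm1$. So $\eta$ is always singular with respect to the Lebesgue measure. A weak solution is required to have no Sobolev regularity, no finite energy and no adaptedness.
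\end{remark}

We begin with the well-posedness of the reflected problem.

\begin{thm}[uniqueness]\label{thm:unique}
Assume \ref{A1}--\ref{A3}. For every $T>0$ and every realization of $(\varphi_0,W)$, there is at most one reflected solution on $[0,T]$.
\end{thm}

\begin{thm}[existence and negative moments]\label{thm:exist}
Assume \ref{A1}--\ref{A3}. There are an adapted process $\varphi$ and, for almost every $\omega$, a measure $\eta(\omega)$ on $\overline\OO\times[0,\infty)$, which form a reflected solution on every interval $[0,T]$. Moreover, $\varphi\in L^2(\Omega\times(0,T);V_2)$, and for every compact set $\mathcal K\subset\OO_W$ there is $\gamma>0$ such that
\[
\E\int_0^T\!\!\int_{\mathcal K}(1-\varphi^2)^{-\gamma}<\infty\qquad\forall\,T>0.
\]
\end{thm}

For $\psi\in V_\infty$, equation \eqref{eq:weak} shows that
\[
K^\psi_t=\int_{\Sigma_t}\Delta\psi\,\dd\eta
\]
is a continuous adapted process. If $K^{e_i}$ vanishes on $[0,t]$ for every $i$, then $(\varphi,0)$ is a reflected solution on $[0,t]$, and Theorem~\ref{thm:unique} gives $\eta=0$ on $\Sigma_t$. Hence the first reflection time
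\[
\tau=\inf\{t\geq0:|\eta|(\Sigma_t)>0\}
\]
is a stopping time. By uniqueness, a weak solution of \eqref{eq:chc} exists on $[0,T]$ if $T<\tau$, and none exists if $T>\tau$. Our main result is the following.

\begin{thm}[reflection is unavoidable]\label{thm:main}
Assume \ref{A1}--\ref{A3} and $Q\not\equiv0$.
\begin{enumerate}[(i)]
\item There are $c,C>0$, which depend on $\varphi_0$ only through $m$, such that
\[
\P(\tau\leq T)\geq\tfrac14e^{-C/T}\quad\forall\,T\in(0,1],\qquad\P(\tau>t)\leq2e^{-ct}\quad\forall\,t\geq0.
\]
\item For every open set $\mathcal U\subset\OO$ that meets $\OO_W$, there is a constant $c_{\mathcal U}>0$ such that
\[
\liminf_{t\to\infty}\frac1t|\eta|(\mathcal U\times[0,t])\geq c_{\mathcal U}\qquad\P\text{-a.s.}
\]
\item If $\varphi_0=1$ on an open set that meets $\OO_W$, or $\varphi_0=-1$ on such a set, then $\tau=0$ almost surely.
\end{enumerate}
\end{thm}

The stochastic basis is arbitrary, so we obtain at once the announced answer.

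\begin{cor}[non-existence]
Assume \ref{A1}--\ref{A3} and $Q\not\equiv0$. For no $T>0$ does \eqref{eq:chc} have a probabilistically strong solution or a martingale solution on $[0,T]$. Almost surely, it has no weak solution on $[0,\infty)$. For the initial data of Theorem~\ref{thm:main}(iii), it almost surely has no local weak solution.
\end{cor}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

The argument follows the $H^{-1}$ scheme of \cite{DZ,DG}, with the heat semigroup making up for the lack of continuity. Let $(\varphi_1,\eta_1)$ and $(\varphi_2,\eta_2)$ be two reflected solutions, and set $z=\varphi_1-\varphi_2$ and $\zeta=\eta_1-\eta_2$. The choice $\psi=1$ in \eqref{eq:weak} shows that both solutions have mean $m$ at all times.

\subsection{The order parameter}
For $i\geq1$, the function $z_i=(z,e_i)$ is continuous and has bounded variation, with
\[
\kappa_i^{-1}\dd z_i+\kappa_iz_i\,\dd t+(F'(\varphi_1)-F'(\varphi_2),e_i)\,\dd t+\int_{\overline\OO}e_i\,\zeta(\dd x,\dd t)=0.
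\]
We multiply by $e^{-s\kappa_i}z_i$, integrate in time and sum over $i$. The series converge absolutely, since $\|e_i\|_{L^\infty}$ grows polynomially. We find
\[
\frac12\|S_{s/2}z(t)\|_*^2+\int_0^t\|\nabla S_{s/2}z\|^2+\int_0^t(F'(\varphi_1)-F'(\varphi_2),S_sz)+\int_{\Sigma_t}S_sz\,\dd\zeta=0.
\]
Take $s=2^{-j}$. Since $|S_s\varphi_2|\leq1$, we have $S_sz\geq-(1-S_s\varphi_1)$ and $-S_sz\geq-(1+S_s\varphi_1)$. The analogous bounds hold with the indices exchanged. Therefore
\[
\int_{\Sigma_t}S_sz\,\dd\zeta\geq-\cC_j(\varphi_1,\eta_1)-\cC_j(\varphi_2,\eta_2)\longrightarrow0 .
\]
Also, $S_sz\to z$ in measure and $|S_sz|\leq2$, so the term containing $F'$ converges. By Fatou's lemma and the monotonicity of $\Psi'$, we obtain $z\in L^2(0,T;V)$ and
\[
\frac12\|z(t)\|_*^2+\int_0^t\|\nabla z\|^2\leq C_R\int_0^t\|z\|^2\leq\frac12\int_0^t\|\nabla z\|^2+\frac{C_R^2}2\int_0^t\|z\|_*^2.
\]
Gronwall's lemma gives $\varphi_1=\varphi_2=:\varphi$.

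\subsection{The reflection measure}
Now $\int_{\Sigma_t}e_i\,\dd\zeta=0$ for all $i\geq1$ and all $t$. The eigenfunctions span a dense subspace of $C^0(\overline\OO)$, so $\zeta=\dd x\otimes\nu$ for a signed measure $\nu$ on $[0,T]$. We have $\dd x\otimes|\nu|\leq|\eta_1|+|\eta_2|$, and $1-r^2\leq2(1\mp r)$ on $[-1,1]$. The contact conditions then imply that, for $|\nu|$-almost every $t$,
\[
\sum_{j\geq0}2^{j/2}\Big[\io(1-\varphi(t)^2)+\sum_i\big(1-e^{-2^{1-j}\kappa_i}\big)(\varphi(t),e_i)^2\Big]
=\sum_{j\geq0}2^{j/2}\io\big(1-(S_{2^{-j}}\varphi(t))^2\big)<\infty.
\]
Both terms in the bracket are non-negative. The first shows that $|\varphi(t)|=1$ almost everywhere. For each $\kappa_i\geq1$, keep in the second only the index $j$ with $2^j\leq\kappa_i<2^{j+1}$. This gives $\sum_i\kappa_i^{1/2}(\varphi(t),e_i)^2<\infty$, that is, $\varphi(t)\in H^{1/2}(\OO)$. An integer-valued $H^{1/2}$ function on a connected open set is constant \cite[Appendix B]{BBM}, and this contradicts $|m|<1$. Hence $\nu=0$ and $\eta_1=\eta_2$.\qed

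\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

\subsection{The approximation scheme}
Our estimates need approximations with values in $[-1,1]$. We therefore strengthen the singularity of $\Psi'$ instead of smoothing it. For $\lambda\in(0,1)$, set
\[
\Theta(r)=\frac r{(1-r^2)^2},\qquad b_\lambda=\Psi'+\lambda\Theta,\qquad\varphi_{0\lambda}=(1-\lambda)S_\lambda\varphi_0+\lambda m,
\]
and let $g_k^\lambda=S_\lambda g_k$, $W_\lambda=S_\lambda W$ and $Q_\lambda=\sum_k(g_k^\lambda)^2$. Jensen's inequality gives $Q_\lambda\leq\sup Q$. Also, $\sum_k\|g_k^\lambda\|_V^2<\infty$. The datum $\varphi_{0\lambda}$ has mean $m$, is bounded in $V$ uniformly in $\omega$, and stays away from $\pm1$. We consider
\begin{equation}\label{eq:approx}
\dd\varphi_\lambda=\Delta\mu_\lambda\,\dd t+\dd W_\lambda,\qquad\mu_\lambda=-\Delta\varphi_\lambda+b_\lambda(\varphi_\lambda)+R'(\varphi_\lambda),\qquad\varphi_\lambda(0)=\varphi_{0\lambda}.
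\end{equation}
The function $b_\lambda$ is an increasing bijection from $(-1,1)$ onto $\R$, with $b_\lambda(0)=0$. It satisfies
\begin{equation}\label{eq:b}
b_\lambda(r)(r-m)\geq c|b_\lambda(r)|-C,\qquad b_\lambda'(r)\leq C_\lambda\big(1+|b_\lambda(r)|^{3/2}\big),
\end{equation}
where $c,C>0$ do not depend on $\lambda$. The first inequality is the one of \cite{MZ}. It follows by treating separately $|r|\geq(1+|m|)/2$ and $|r|<(1+|m|)/2$. The second follows from $b_\lambda'\leq C(1-r^2)^{-3}$ and $|b_\lambda|\geq\lambda|\Theta|$.

\subsection{Existence of approximating solutions}

\begin{prop}\label{prop:approx}
For every $\lambda\in(0,1)$ there is an adapted $V^*$-continuous process $\varphi_\lambda$, of mean $m$, that solves \eqref{eq:approx} in $V_2^*$. Almost surely, for every $T>0$, we have $|\varphi_\lambda|<1$ almost everywhere, $\varphi_\lambda\in L^2(0,T;V_2)$ and $b_\lambda(\varphi_\lambda)\in L^2(\OO_T)$.
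\end{prop}

\begin{proof}
In this proof, constants may depend on $\lambda$ and $T$. Let $J_n=(I+b_\lambda/n)^{-1}$, and let $b^n=b_\lambda\circ J_n=n(I-J_n)$ be the Yosida approximation \cite{Barbu}. It is $C^1$, Lipschitz and non-decreasing, with $b^n(0)=0$, $|b^n|\leq|b_\lambda|$ and $(b^n)'\leq b_\lambda'\circ J_n$. So \eqref{eq:b} holds for $b^n$ on all of $\R$, uniformly in $n$.

With $b^n$ in place of $b_\lambda$, problem \eqref{eq:approx} has a unique solution $(\varphi^n,\mu^n)$ by the variational theory in the triple $V_2\subset H\subset V_2^*$ \cite[Theorem 4.2.4]{LR}. It has mean $m$. It\^o's formula for $\|\varphi^n\|^2$, the monotonicity of $b^n$ and the Burkholder--Davis--Gundy inequality give $\E\sup_{[0,T]}\|\varphi^n\|^6\leq C$.

Next, apply It\^o's formula to the free energy of the spectral Galerkin approximations, which converge to $\varphi^n$ in $L^2(\Omega\times\OO_T)$. Since $(b^n)'$ is bounded and continuous, lower semicontinuity and \eqref{eq:b} yield
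\begin{equation}\label{eq:energy}
\E\int_0^T\|\nabla\mu^n\|^2\leq C+C\,\E\int_{\OO_T}(b^n)'(\varphi^n)\leq C+C\,\E\int_0^T\|b^n(\varphi^n)\|^{3/2}<\infty.
\end{equation}
Let $L_n=(1+\|\varphi^n\|)(1+\|\varphi^n\|+\|\nabla\mu^n\|)$. Testing the equation for $\mu^n$ by $\varphi^n-m$, and using \eqref{eq:b} and the Poincar\'e inequality, we get $\|b^n(\varphi^n)\|_{L^1}\leq CL_n$. This bounds $\overline{\mu^n}$, so $\|\mu^n\|\leq CL_n$. Testing by $b^n(\varphi^n)$ then gives
\[
\|b^n(\varphi^n)\|+\|\Delta\varphi^n\|\leq CL_n.
\]
For every $\eps>0$ we have $L_n^{3/2}\leq\eps\|\nabla\mu^n\|^2+C_\eps(1+\|\varphi^n\|^6)$. Hence \eqref{eq:energy} bounds $\E\int_0^T\|\nabla\mu^n\|^2$ uniformly in $n$, and
\[
\sup_n\E\,\Xi_n<\infty,\qquad\Xi_n:=\|b^n(\varphi^n)\|_{L^2(\OO_T)}+\|\Delta\varphi^n\|_{L^2(\OO_T)}.
\]
The Yosida approximations satisfy $(b^n(r)-b^l(r'))(r-r')\geq-(\frac1n+\frac1l)|b^n(r)||b^l(r')|$. Testing the difference of two equations by $\cN(\varphi^n-\varphi^l)$ and using Gronwall's lemma, we get
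\[
\sup_{[0,T]}\|\varphi^n-\varphi^l\|_*^2+\int_0^T\|\nabla(\varphi^n-\varphi^l)\|^2\leq C\Big(\frac1n+\frac1l\Big)\Xi_n\Xi_l .
\]
So a subsequence converges almost surely, for every $T$, in $C^0([0,T];V^*)\cap L^2(0,T;V)$, to an adapted process $\varphi_\lambda$. By Fatou's lemma, for almost every $\omega$ the numbers $\Xi_n$ are bounded along a further subsequence. Along it, $J_n\varphi^n\to\varphi_\lambda$ strongly in $L^2(\OO_T)$, while $\Delta\varphi^n$ and $b^n(\varphi^n)=b_\lambda(J_n\varphi^n)$ have weak limit points. The graph of a maximal monotone operator is strongly-weakly closed. Hence $|\varphi_\lambda|<1$ almost everywhere, and the weak limit of $b^n(\varphi^n)$ is $b_\lambda(\varphi_\lambda)$. We can now pass to the limit in the equation.
\end{proof}

By continuity, $\|\varphi_\lambda(t)\|_{L^\infty}\leq1$ for every $t$. Until the end of Subsection~\ref{ssec:est} we write $\varphi,\mu,b$ for $\varphi_\lambda,\mu_\lambda,b_\lambda$. We also fix a non-negative $\chi\in C_c^\infty(\OO)$ and $\delta\in(0,1)$, and we set
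\[
v=1+\delta+\varphi\in[\delta,3],\qquad\cS=1+\|\Delta\varphi\|^2+\|b(\varphi)\|_{L^1},\qquad\cD=|D^2v|^2+\frac{|\nabla v|^4}{v^2}+b'(\varphi)|\nabla v|^2.
\]
Lemma~\ref{lem:hardy} and Young's inequality show that $q=v^{-1/2}|\nabla v|$ satisfies
\begin{equation}\label{eq:lower}
\io\big(q^2+q^3+q^4+q|D^2v|+|D^2v|^2\big)\leq C\cS,
\end{equation}
with $C$ independent of $\delta$ and $\lambda$. The next two lemmas provide the calculus used below.

\begin{lem}\label{lem:ito}
Let $\rho$ be a process with values in $[-1,1]$, equal to $\varsigma\beta_1$ plus a continuous adapted process of finite variation, with $\varsigma\in\R$. Let $\Phi$ be smooth near $[\delta,3]\times[-1,1]$. Then, with $\Phi$ and its derivatives evaluated at $(v,\rho)$,
\begin{align*}
\dd\io\chi\Phi={}&(\mu,\Delta(\chi\Phi_v))\,\dd t+\sum_k(\chi\Phi_v,g_k^\lambda)\,\dd\beta_k+\Big(\io\chi\Phi_\rho\Big)\dd\rho\\
&+\io\chi\Big(\frac12Q_\lambda\Phi_{vv}+\varsigma g_1^\lambda\Phi_{v\rho}+\frac12\varsigma^2\Phi_{\rho\rho}\Big)\dd t.
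\end{align*}
\end{lem}

\begin{proof}
For each $x$, the process $S_sv(x)$ is a real semimartingale with values in $[\delta,3]$. We apply It\^o's formula to it and integrate against $\chi$. The drift $\Delta S_s\mu$ contributes $(S_s\mu,\Delta(\chi\Phi_v(S_sv,\rho)))$. As $s\to0$, we have $S_s\mu\to\mu$ in $L^2(\OO_T)$. By Lemma~\ref{lem:hardy}, $S_sv\to v$ in $L^2(0,T;V_2)\cap L^4(0,T;W^{1,4}(\OO))$. Hence $\Delta(\chi\Phi_v(S_sv,\rho))\to\Delta(\chi\Phi_v(v,\rho))$ in $L^2(\OO_T)$. The other terms converge by dominated convergence, because $S_sv(t)\to v(t)$ in $H$ for every $t$ and $\sum_k\|S_sg_k^\lambda-g_k^\lambda\|^2\to0$.
\end{proof}

\begin{lem}\label{lem:drift}
For almost every $(\omega,t)$, we have $\io b'(\varphi)|\nabla\varphi|^2=-(b(\varphi),\Delta\varphi)<\infty$. Moreover, for every $f\in C^3([\delta,3])$,
\[
(\mu,\Delta(\chi f'(v)))=-\io\chi\Big[f''(v)\big(|\Delta v|^2+b'(\varphi)|\nabla v|^2\big)+f'''(v)|\nabla v|^2\Delta v\Big]+\mathcal R(f),
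\]
where
\[
|\mathcal R(f)|\leq C[f]\,\cS,\qquad[f]:=\sup_{r\in[\delta,3]}\big(|f'(r)|+r^{1/2}|f''(r)|\big),
\]
and $C$ does not depend on $f$, $\delta$ or $\lambda$.
\end{lem}

\begin{proof}
Fix $(\omega,t)$ such that $\varphi\in V_2$ and $b(\varphi)\in H$. The truncation of $b$ at the levels $\pm N$ is Lipschitz on $[-1,1]$, so we may integrate by parts with it in place of $b$. Monotone convergence as $N\to\infty$ gives the first claim. Dominated convergence then gives
\[
(b(\varphi),\Delta(\chi f'(v)))=-\io\chi f''(v)b'(\varphi)|\nabla v|^2+\io\Gamma(\varphi)\Delta\chi,
\]
where $\Gamma(r)=\int_0^rf'(1+\delta+r')b'(r')\,\dd r'$. Since $b$ is increasing and $b(0)=0$, we have $|\Gamma|\leq[f]|b|$. Expanding $\Delta(\chi f'(v))$ in the term containing $-\Delta\varphi$, and integrating by parts in the term containing $R'$, we obtain the stated identity with
\begin{align*}
\mathcal R(f)={}&\io\Gamma(\varphi)\Delta\chi-\io\Delta v\,\big(2f''(v)\nabla\chi\cdot\nabla v+f'(v)\Delta\chi\big)\\
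&-\io R''(\varphi)\big(\chi f''(v)|\nabla v|^2+f'(v)\nabla v\cdot\nabla\chi\big).
\end{align*}
Now $|f''(v)||\nabla v|\leq[f]q$ and $|\nabla v|\leq\sqrt3\,q$. The bound follows from \eqref{eq:lower}.
\end{proof}

\subsection{Uniform estimates}\label{ssec:est}
For use in Section~\ref{sec:refl}, we prove the estimates under a family of tilted measures. Fix $t_0\geq0$, $T\in(0,1]$, $a\in\R$ and $G\in\cF_{t_0}$ with $\P(G)>0$. Set $I=[t_0,t_0+T]$, $A=|a|T$, and
\begin{equation}\label{eq:tilt}
\dd\Q=\frac{\one_G}{\P(G)}\,Z\,\dd\P,\qquad Z=\exp\Big(a\big(\beta_1(t_0+T)-\beta_1(t_0)\big)-\frac{a^2T}2\Big).
\end{equation}
Let $\widetilde\beta_1(t)=\beta_1(t)-a(t-t_0)$, and $\widetilde\beta_k=\beta_k$ for $k\geq2$. By the Girsanov theorem, the increments of these processes on $I$ are independent Brownian motions under $\Q$, and
\[
\dd\varphi=(\Delta\mu+ag_1^\lambda)\,\dd t+\sum_kg_k^\lambda\,\dd\widetilde\beta_k\qquad\text{on }I.
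\]
We write $\E_I[X]=\E^{\Q}\int_IX(t)\,\dd t$. The choice $a=0$, $G=\Omega$ gives back $\P$.

In this subsection $c$ and $C$ do not depend on $\lambda,\delta,t_0,T,a,G$, nor on the parameters $\gamma,\eps$ introduced below. They depend on $\varphi_0$ only through $m$. Because $|\varphi|\leq1$, every stochastic integral below has an integrand bounded in $\ell^2$. It is therefore a $\Q$-martingale, which we denote by $M$.

\paragraph{\textit{First estimate.}}
It\^o's formula for quadratic functionals \cite[Theorem 4.2.5]{LR}, after localization, gives
\begin{align*}
\frac12\dd\|\varphi-m\|_*^2&+\big[\|\nabla\varphi\|^2+(b(\varphi),\varphi-m)\big]\dd t\\
&=\Big[a(g_1^\lambda,\cN(\varphi-m))-(R'(\varphi),\varphi-m)+\frac12\sum_k\|g_k^\lambda\|_*^2\Big]\dd t+\dd M,\\
\frac12\dd\|\varphi\|^2&+\Big[\|\Delta\varphi\|^2+\io b'(\varphi)|\nabla\varphi|^2\Big]\dd t\\
&=\Big[a(g_1^\lambda,\varphi)+(R'(\varphi),\Delta\varphi)+\frac12\io Q_\lambda\Big]\dd t+\dd M.
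\end{align*}
The second identity is the basic estimate of \cite{DGS}. Using $|\varphi|\leq1$, \eqref{eq:b}, Young's inequality and \eqref{eq:lower}, we conclude that
\begin{equation}\label{eq:first}
\E_I\Big[\cS+\io\cD\Big]\leq C(1+A).
\end{equation}
With $a=0$ and $G=\Omega$, summing over consecutive intervals gives
\begin{equation}\label{eq:firstP}
\E\int_0^{T'}\cS\,\dd t\leq C_{T'}\qquad\forall\,T'>0.
\end{equation}

\paragraph{\textit{Second estimate.}}
This estimate, under $\P$, will yield the contact condition. On functions of zero mean, the operator $P_s=\cN(\mathrm{Id}-S_s)$ satisfies $0\leq P_s\leq s$. It\^o's formula for $\frac12(P_s(\varphi-m),\varphi-m)$ gives
\[
\E\int_0^{T'}(\mu,\varphi-S_s\varphi)\,\dd t\leq C_{T'}s.
\]
We have $(-\Delta\varphi,\varphi-S_s\varphi)\geq0$ and $|(R'(\varphi),\varphi-S_s\varphi)|\leq Cs\|\Delta\varphi\|$. By \eqref{eq:mono} and \eqref{eq:firstP},
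\begin{equation}\label{eq:second}
c_{\lambda,j}:=\int_0^{T'}(b(\varphi),\varphi-S_{2^{-j}}\varphi)\,\dd t\geq0,\qquad\E\sum_{j\geq0}2^{j/2}c_{\lambda,j}\leq C_{T'}.
\end{equation}

\paragraph{\textit{Third estimate.}}
We now put a singular weight on the dissipation. For $\gamma\in(0,\frac14]$, let
\[
X=\io\chi v^{-\gamma}|D^2v|^2,\qquad X_0=\io\chi v^{-\gamma}|\Delta v|^2,\qquad Y=\io\chi v^{-2-\gamma}|\nabla v|^4.
\]
The next two integrations by parts hold for $S_sv$, and pass to the limit by Lemma~\ref{lem:hardy}. In both, the terms containing $\nabla\chi$ are bounded by \eqref{eq:lower}, because $\gamma\leq\frac12$ and $v\leq3$. First,
\[
(1+\gamma)Y=\io v^{-1-\gamma}\dv(\chi|\nabla v|^2\nabla v)\leq k_d\sqrt{XY}+C\cS.
\]
Thus $Y\leq k_d^2X+C\cS$. Second, the identity $|D^2v|^2-|\Delta v|^2=\dv(D^2v\nabla v-\Delta v\nabla v)$ gives
\[
X-X_0=-\io\nabla(\chi v^{-\gamma})\cdot(D^2v\nabla v-\Delta v\nabla v)\leq\gamma(1+\sqrt d)\sqrt{XY}+C\cS.
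\]
Take $f(r)=r^{2-\gamma}/((1-\gamma)(2-\gamma))$. Then $f''=r^{-\gamma}$, $f'''=-\gamma r^{-1-\gamma}$ and $[f]\leq C$. Lemma~\ref{lem:drift} and the last inequality yield
\[
(\mu,\Delta(\chi f'(v)))\leq-X-\io\chi v^{-\gamma}b'(\varphi)|\nabla v|^2+\gamma(1+2\sqrt d)\sqrt{XY}+C\cS.
\]
Recall that $X\geq(X+Y)/(1+k_d^2)-C\cS$, and that $\sqrt{XY}\leq(X+Y)/2$. So, for
\[
\gamma\leq\gamma_d:=\frac1{(1+k_d^2)(1+2\sqrt d)},
\]
we obtain
\[
(\mu,\Delta(\chi f'(v)))\leq-\frac1{2(1+k_d^2)}\io\chi v^{-\gamma}\cD+C\cS.
\]
We apply Lemma~\ref{lem:ito} with $\Phi=f(v)$. The functions $f$ and $f'$ are bounded, and the It\^o correction is $\frac12\io\chi v^{-\gamma}Q_\lambda$. By \eqref{eq:first}, for every $\gamma\in(0,\gamma_d]$,
\begin{equation}\label{eq:third}
\E_I\Big[\io\chi v^{-\gamma}\cD\Big]\leq C\,\E_I\Big[\io\chi v^{-\gamma}\Big]+C(1+A).
\end{equation}

\paragraph{\textit{Fourth estimate.}}
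This is where the noise is used. Assume from now on that $g_1\geq3\sigma$ on $\supp\chi$, for some $\sigma>0$ on which the constants may depend. There is $\lambda_0>0$ such that $g_1^\lambda\geq2\sigma$ on $\supp\chi$ for $\lambda<\lambda_0$. We consider only such $\lambda$.

Fix $\eps\in(0,1)$. Let $\rho$ solve the Skorokhod problem in $[-1,1]$ given by
\[
\dd\rho=\frac\sigma\eps\,\dd\widetilde\beta_1-\dd\ell^++\dd\ell^-\quad\text{on }I,\qquad\rho(t_0)=0.
\]
Here $\ell^\pm$ is continuous and non-decreasing, and increases only when $\rho=\pm1$. Choose a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. We apply Lemma~\ref{lem:ito} to
\[
\Phi(v,\rho)=\eps^2\phi(v/\eps,\rho),\qquad\phi(y,\rho)=\rho\,(y-\rho)\,\vartheta(y),
\]
and examine the terms in turn. Let $\one_\eps$ be the indicator function of the layer $\{\eps\leq v\leq2\eps\}$.

\emph{The reflection terms.} We have $\phi_\rho=(y-2\rho)\vartheta(y)$. For $y>0$ this gives $\phi_\rho(y,1)\leq0\leq\phi_\rho(y,-1)$. So both $-\dd\ell^+$ and $\dd\ell^-$ contribute non-negative terms.

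\emph{The second-order terms.} Their integrand is $\chi$ times
\[
\frac12Q_\lambda\phi_{yy}+\sigma g_1^\lambda\phi_{y\rho}+\frac12\sigma^2\phi_{\rho\rho}.
\]
Where $v<\eps$, we have $\phi_{yy}=0$, $\phi_{y\rho}=1$ and $\phi_{\rho\rho}=-2$. There the expression equals $\sigma g_1^\lambda-\sigma^2\geq\sigma^2$. It is bounded on the layer, and it vanishes where $v>2\eps$.

\emph{The drift.} For fixed $\rho$, the function $f=\Phi(\cdot,\rho)$ is affine on $(0,\eps]$ and zero on $[2\eps,\infty)$. Hence
\[
|f'|\leq C\eps,\qquad|f''(v)|+v|f'''(v)|\leq C\one_\eps,\qquad[f]\leq C\eps^{1/2}.
\]
Since $v^{-1}|\nabla v|^2|\Delta v|\leq C\cD$, Lemma~\ref{lem:drift} gives
\[
|(\mu,\Delta(\chi\Phi_v))|\leq C\io\chi\one_\eps\cD+C\eps^{1/2}\cS.
\]
The additional drift $ag_1^\lambda$ contributes at most $C\eps|a|$ in absolute value.

Altogether,
\[
\dd\io\chi\Phi\geq\Big[\sigma^2\io\chi\one_{\{v<\eps\}}-C\io\chi\one_\eps(1+\cD)-C\eps^{1/2}\cS-C\eps|a|\Big]\dd t+\dd M.
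\]
We integrate over $I$ and take expectations. As $|\Phi|\leq C\eps^2$, \eqref{eq:first} yields
\begin{equation}\label{eq:fourth}
\E_I\Big[\io\chi\one_{\{v<\eps\}}\Big]\leq C\,\E_I\Big[\io\chi\one_{\{\eps\leq v\leq2\eps\}}(1+\cD)\Big]+C\eps^{1/2}(1+A).
\end{equation}

\paragraph{\textit{Fifth estimate.}}
Let $\gamma\in(0,\gamma_d]$, and note that $\gamma_d<\frac14$. The quantity $\mathcal M=\E_I[\io\chi v^{-\gamma}]$ is finite, because $v\geq\delta$. We multiply \eqref{eq:fourth} by $\gamma\eps^{-1-\gamma}$ and integrate over $\eps\in(0,1)$, using
\[
\int_0^1\one_{\{v<\eps\}}\frac{\gamma\,\dd\eps}{\eps^{1+\gamma}}\geq v^{-\gamma}-1,\qquad
\int_{v/2}^v\frac{\gamma\,\dd\eps}{\eps^{1+\gamma}}=(2^\gamma-1)v^{-\gamma}\leq\gamma v^{-\gamma},\qquad
\int_0^1\frac{\gamma\,\dd\eps}{\eps^{1/2+\gamma}}\leq1.
\]
Together with \eqref{eq:third}, this gives
\[
\mathcal M\leq C\gamma\,\E_I\Big[\io\chi v^{-\gamma}(1+\cD)\Big]+C(1+A)\leq C_*\gamma\,\mathcal M+C(1+A),
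\]
where $C_*$ does not depend on $\gamma$. For $\gamma\leq\min\{\gamma_d,1/(2C_*)\}$ we obtain $\mathcal M\leq C(1+A)$. Letting $\delta\to0$, we get the same bound for $(1+\varphi)^{-\gamma}$.

The process $-\varphi$ solves a problem of the same form, with $\Psi(-\,\cdot)$, $R(-\,\cdot)$, $-m$, $-\beta_k$ and $-a$. So the bound also holds for $(1-\varphi)^{-\gamma}$, after decreasing $\gamma$ if necessary. We have found $\gamma>0$ such that
\begin{equation}\label{eq:fifth}
\E_I\Big[\io\chi(1-\varphi_\lambda^2)^{-\gamma}\Big]\leq C(1+A)\qquad\forall\,\lambda\in(0,\lambda_0).
\end{equation}

\subsection{Passage to the limit}
Now let $T>0$ be arbitrary. Distinguishing whether or not $1-|r|\leq\lambda^{1/2}$, we find $\lambda|\Theta(r)|(1-|r|)\leq\lambda^{1/2}(1+|b_\lambda(r)|)$. By \eqref{eq:firstP},
\[
r_\lambda:=\int_{\OO_T}\lambda|\Theta(\varphi_\lambda)|(1-|\varphi_\lambda|)\qquad\text{satisfies}\qquad\E\,r_\lambda\leq C_T\lambda^{1/2}.
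\]
For $r,r'\in(-1,1)$ we have $\Theta(r)(r-r')\geq-|\Theta(r)|(1-|r|)$. Hence It\^o's formula for $z=\varphi_\lambda-\varphi_{\lambda'}$ gives, for $t\leq T$,
\[
\frac12\|z(t)\|_*^2+\int_0^t\|\nabla z\|^2\leq\frac12\|z(0)\|_*^2+C_R\int_0^t\|z\|^2+r_\lambda+r_{\lambda'}+C_Th_{\lambda\lambda'}+M_t.
\]
Here $h_{\lambda\lambda'}=\sum_k\|g_k^\lambda-g_k^{\lambda'}\|^2\to0$ as $\lambda,\lambda'\to0$. The martingale satisfies $\E\sup_{[0,T]}|M|\leq C_Th_{\lambda\lambda'}^{1/2}$, because $|z|\leq2$. By interpolation and Gronwall's lemma, $\varphi_\lambda$ converges in $L^2(\Omega;C^0([0,T];V^*)\cap L^2(0,T;V))$ to an adapted process $\varphi$. This process belongs to $L^2(\Omega\times(0,T);V_2)$ by \eqref{eq:firstP}.

Choose $\lambda_n\to0$ such that, almost surely and for every $T$, we have $r_{\lambda_n}\to0$, and $\varphi_{\lambda_n}\to\varphi$ both in $C^0([0,T];V^*)$ and almost everywhere. Set $\xi_n=b_{\lambda_n}(\varphi_{\lambda_n})$. By \eqref{eq:firstP}, \eqref{eq:second} with $T'=T$, and Fatou's lemma, for almost every $\omega$ there is a subsequence along which
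\begin{equation}\label{eq:pathbound}
\sup_n\Big(\|\xi_n\|_{L^1(\OO_T)}+\sum_j2^{j/2}c_{\lambda_n,j}\Big)<\infty.
\end{equation}
Fix such an $\omega$. Fatou's lemma gives $|\varphi|<1$ almost everywhere and $\Psi'(\varphi)\in L^1(\OO_T)$. In particular $\xi_n\to\Psi'(\varphi)$ almost everywhere. As in \cite{DG}, we define the reflection as a defect measure. Along a further subsequence,
\[
\xi_n^\pm\,\dd x\,\dd t\overset*\rightharpoonup(\Psi'(\varphi))^\pm\,\dd x\,\dd t+\eta_\pm\qquad\text{on }\Sigma_T,
\]
and the measures $\eta_\pm$ are non-negative, again by Fatou's lemma. Set $\eta=\eta_+-\eta_-$. Passing to the limit in \eqref{eq:approx}, we obtain \eqref{eq:weak} for $t=T$ and for all but countably many $t<T$. By right-continuity it holds for all $t$.

To check the contact condition, write $S=S_{2^{-j}}$ and
\[
c_{\lambda_n,j}=\int_{\OO_T}\big[\xi_n^+(1-S\varphi_{\lambda_n})+\xi_n^-(1+S\varphi_{\lambda_n})-|\Psi'(\varphi_{\lambda_n})|(1-|\varphi_{\lambda_n}|)\big]-r_{\lambda_n}.
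\]
We have $S\varphi_{\lambda_n}\to S\varphi$ uniformly, and $|\Psi'(r)|(1-|r|)$ is bounded and continuous. Therefore
\[
\lim_nc_{\lambda_n,j}=\int_0^T(\Psi'(\varphi),\varphi-S\varphi)+\int_{\Sigma_T}(1-S\varphi)\,\dd\eta_++\int_{\Sigma_T}(1+S\varphi)\,\dd\eta_-\geq\cC_j(\varphi,\eta),
\]
by \eqref{eq:mono} and $\eta^\pm\leq\eta_\pm$. So \eqref{eq:pathbound} implies the contact condition, and $(\varphi,\eta)$ is a reflected solution on $[0,T]$. By Theorem~\ref{thm:unique}, the measures obtained for $T=1,2,\dots$ are consistent.

Finally, $\Q$ is absolutely continuous with respect to $\P$, so Fatou's lemma applies to \eqref{eq:fifth}. We record the outcome.

\begin{prop}\label{prop:neg}
Let $\chi\in C_c^\infty(\OO)$ be non-negative, with $g_1>0$ on $\supp\chi$. There are $\gamma,C>0$, which depend on $\varphi_0$ only through $m$, such that for all $t_0,T,a,G$ as in \eqref{eq:tilt},
\[
\E^{\Q}\int_{t_0}^{t_0+T}\!\!\io\chi(1-\varphi^2)^{-\gamma}\leq C(1+|a|T).
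\]
\end{prop}

We may relabel the modes and replace $(g_k,\beta_k)$ by $(-g_k,-\beta_k)$. Hence the proposition applies near every point of $\OO_W$. Take $a=0$ and $G=\Omega$, and cover $\mathcal K\times[0,T]$ by finitely many cylinders. This completes the proof of Theorem~\ref{thm:exist}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:refl}

Let $\mathcal U\subset\OO$ be an open set that meets $\OO_W$. After relabelling and a change of sign, there are non-negative functions $\chi,\psi\in C_c^\infty(\mathcal U)$ such that $g_1>0$ on $\supp\chi$, $\chi=1$ on $\supp\psi$, and $\alpha:=(g_1,\psi)>0$. Write $K=K^\psi$. From Proposition~\ref{prop:neg} and \eqref{eq:growth},
\begin{equation}\label{eq:L2}
\E^{\Q}\int_{t_0}^{t_0+T}\!\!\io\chi|\Psi'(\varphi)|^2\leq C(1+|a|T).
\end{equation}

\begin{lem}\label{lem:push}
There is $A>0$, which depends on $\varphi_0$ only through $m$, such that for all $t_0\geq0$ and $T\in(0,1]$,
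\[
\P\big(|K_{t_0+T}-K_{t_0}|\geq1\,\big|\,\cF_{t_0}\big)\geq\tfrac14e^{-A^2/T}\qquad\P\text{-a.s.}
\]
\end{lem}

\begin{proof}
Let $E=\{|K_{t_0+T}-K_{t_0}|\geq1\}$. Take $G\in\cF_{t_0}$ with $\P(G)>0$, and define $\Q$ by \eqref{eq:tilt} with $a=A/T$. Then
\[
(W(t_0+T)-W(t_0),\psi)=\alpha A+N,
\]
where, under $\Q$, the variable $N$ is a centred Gaussian of variance $T\sum_k(g_k,\psi)^2\leq C$. Since $|\varphi|\leq1$, equation \eqref{eq:weak} gives
\[
\alpha A\leq|K_{t_0+T}-K_{t_0}|+\Lambda,\qquad\Lambda:=C+|N|+C\int_{t_0}^{t_0+T}\!\!\io\chi|\Psi'(\varphi)|.
\]
By \eqref{eq:L2} and the Cauchy--Schwarz inequality, $\E^{\Q}\Lambda\leq C_1(1+A)^{1/2}$, with $C_1$ independent of $A$, $t_0$, $T$ and $G$. Choose $A$ so large that $\alpha A-1\geq2C_1(1+A)^{1/2}$. Markov's inequality gives
\[
\Q(\Omega\setminus E)\leq\Q(\Lambda\geq\alpha A-1)\leq\tfrac12.
\]
The density $Z$ is independent of $\cF_{t_0}$, and $\E Z^2=e^{A^2/T}$. Therefore
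\[
\tfrac12\leq\Q(E)=\E[Z\one_E\mid G]\leq e^{A^2/(2T)}\,\P(E\mid G)^{1/2}.
\]
As $G$ is arbitrary, the lemma follows.
\end{proof}

\paragraph{\textit{Proof of (i).}}
Take $\mathcal U=\OO$. If $K_T\neq K_0$, then $\tau\leq T$. So the first bound is Lemma~\ref{lem:push} with $t_0=0$. For the second, let $p=\frac14e^{-A^2}$ and $E_n=\{|K_{n+1}-K_n|\geq1\}\in\cF_{n+1}$. Then $\P(E_n\mid\cF_n)\geq p$. On the event $\{\tau>n\}$, none of $E_0,\dots,E_{n-1}$ occurs. Hence $\P(\tau>n)\leq(1-p)^n$, and $\P(\tau>t)\leq2e^{-pt}$ for all $t\geq0$.

\paragraph{\textit{Proof of (ii).}}
Define $p$ and $E_n$ as above, for the given $\mathcal U$. The variables $\one_{E_n}-\P(E_n\mid\cF_n)$ are bounded martingale differences. By the strong law of large numbers, $\liminf_n\frac1n\sum_{i<n}\one_{E_i}\geq p$ almost surely. On $E_i$ we have $\|\Delta\psi\|_{L^\infty}|\eta|(\mathcal U\times(i,i+1])\geq1$. The claim follows with $c_{\mathcal U}=p/\|\Delta\psi\|_{L^\infty}$.

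\paragraph{\textit{Proof of (iii).}}
Suppose that $\varphi_0=1$ on $\mathcal U$; the other case is symmetric. Then $(\varphi(t)-\varphi_0,\psi)\leq0$ for all $t$. For $t<\min\{\tau,1\}$ we have $K_t=0$, so \eqref{eq:weak} gives
\[
(W(t),\psi)\leq Ct+C\sqrt t\,\Big(\int_0^1\!\!\io\chi|\Psi'(\varphi)|^2\Big)^{1/2}.
\]
The last integral is almost surely finite, by \eqref{eq:L2} with $a=0$ and $G=\Omega$. Thus $\limsup_{t\to0}t^{-1/2}(W(t),\psi)<\infty$ almost surely on $\{\tau>0\}$. But $(W,\psi)$ is a real Brownian motion with variance parameter at least $\alpha^2>0$. By the law of the iterated logarithm, this upper limit is almost surely infinite. Hence $\P(\tau>0)=0$.\qed

\end{document}
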